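\documentclass[groupedaddress,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Ground States and Nonlinear Stability of Neutral Shells\\ Held by the Gravitational Field of a Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral thin shells of dust or of string gas can rest around a point charge, and they are stable if they are forced to move as a single sphere. We remove the thin wall assumption, keeping spherical symmetry and the full self-gravity. For equations of state ranging from dust to strings we prove a sharp mass inequality and find the unique ground state. The dust shell is a ground state. The string gas shell is not, and the true minimum is an explicit thick layer. We also prove that the Einstein--Maxwell--Vlasov system for neutral particles around the charge has a global solution whenever the total mass is below the charge. Under perturbations with thickness, velocity dispersion and shell crossing, a thin shell in this range of equations of state is nonlinearly stable for all time if $\sigma+4p\ge0$, and is unstable otherwise.
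\end{abstract}

\maketitle

\section{Introduction}

A thin shell \cite{isr} reduces a self-gravitating body to one degree of freedom, and it is usually called stable if it rests at a minimum of its effective potential. Guendelman and Shilon \cite{gs} found that the repulsive gravity near a point charge stabilizes an \textit{uncharged} shell in this sense. Their two examples, a dust shell and a string gas shell, have potentials of the same shape.

Later studies kept the thin wall description. Eiroa and Simeone \cite{es} gave a general linear test of radial stability for shells in charged geometries. Mazharimousavi \cite{maz} recently obtained the neutral dust shell by minimizing the energy over the radius of one thin shell, and computed its oscillation frequency. Thick atmospheres around the charge have been constructed with their own gravity neglected \cite{vk}.

Real matter can spread, and its layers can pass through each other. Gleiser and Ramirez \cite{gr} and Ramirez \cite{ram} examined the simplest such perturbation, an infinitesimal splitting into two shells. For uncharged geometries Ramirez found that two identical components initially accelerate apart when $p/\sigma<-1/4$, where $\sigma$ and $p$ are the surface density and pressure. He also asked whether an arbitrary configuration that starts near a thin shell remains near it.

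In this paper we answer that question, in spherical symmetry, for the shells of Ref.~\cite{gs} and for a class of equations of state that interpolates between them. If $\sigma+4p\geq0$, the shell has the least mass among \textit{all} spherical arrangements of its matter, and it is nonlinearly stable for all time. If $\sigma+4p<0$, every nearby smooth solution moves away from it within a fixed time, and the ground state is thick. The two examples of Ref.~\cite{gs} fall on opposite sides of this divide. The value $-1/4$ is that of Ref.~\cite{ram}. The sharp inequality, the thick ground states, and the global existence and nonlinear results are, to our knowledge, new.

Several of our tools have precedents. Extremizing a particle number functional at fixed total mass was proposed by Wolansky \cite{wol}. Our thin ground state arises as a constant solution of a problem with a monotonicity constraint, as in the ``ironing'' of Ref.~\cite{mye}. The spherical Einstein--Vlasov system with a regular center has global solutions for small data \cite{rr}, and its first singularity can only appear at the center \cite{rrs}. Global existence and stability of Newtonian collisionless shells around a point mass were treated in Ref.~\cite{sch}; see Ref.~\cite{rein} for a review of the stability problem.

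Section~\ref{fields} sets up the field equations and the matter. In Section~\ref{dyn} we find the ground state for a general equation of state, evaluate it for strings and for dust, and then treat the time dependent problem. Section~\ref{conc} contains the conclusions.

\section{Analysis of the Field Equations}
\label{fields}

We set Newton's constant to one. Unless $Q$ is displayed, lengths and masses are measured in units of the central charge $|Q|$. Since the matter is neutral, the electric field is $Q/r^2$ everywhere. We write the metric as
\begin{equation}
ds^2=-b^2F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=A(r,\varpi(t,r)),\qquad A(r,u)=1-\frac{2u}{r}+\frac1{r^2}.
\end{equation}
Let $\rho$, $j$ and $P$ be $4\pi r^2$ times the energy density, energy flux and radial pressure of the neutral matter, as measured at fixed $r$. Einstein's equations give
\begin{equation}
\label{con}
\varpi_r=\rho,\qquad (\ln b)_r=\frac{\rho+P}{rF},
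\end{equation}
\begin{equation}
\label{flux}
\varpi_t=-bFj .
\end{equation}
The matter occupies a compact subset of $0<r<\infty$. Inside it $\varpi=m$, the mass of the source. Outside it $\varpi=M$, the total mass, and $b=1$. We assume
\begin{equation}
\label{range}
0<m<M<1,
\end{equation}
which holds for all the timelike stable shells of Ref.~\cite{gs}. For $\rho\ge0$ we then have $F\geq 1-M^2$, so there are no horizons. Moreover $rF\ge2(1-\varpi)$. Hence, if $0\le P\le\rho$,
\begin{equation}
\label{apriori}
\int_0^\infty\frac{\rho\,dr}{rF}\le\psi_0\equiv\frac12\ln\frac{1-m}{1-M},\qquad e^{-2\psi_0}\le b\le1 .
\end{equation}

The matter consists of conserved constituents with rest energy $\mu(r)$, a smooth positive function. A thin shell of $N$ constituents has $4\pi R^2\sigma=N\mu(R)$, and energy conservation gives $p=\omega\sigma$ with $\omega(r)=-r\mu'/2\mu$. We assume throughout that
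\begin{equation}
\label{eos}
-\tfrac12\le\omega(r)\le0,\qquad \omega'(r)\le0,
\end{equation}
and we write $k(r)=1+4\omega(r)$. Dust has $\mu=1$, and a gas of circular strings has $\mu=r$. In both cases $N$ is the constant $\kappa_0$ of Ref.~\cite{gs}. Every constant $\omega$ between them is allowed, as are nonlinear equations of state such as $\mu=1+r$.

By a \textit{configuration} we mean a continuous distribution together with finitely many thin shells, at one instant. Let $n$ be $4\pi r^2$ times the number density of the continuous part, which therefore contains $\int n\,dr/\sqrt F$ constituents. We require only
\begin{equation}
\label{pos}
\rho\ge\mu n\ge0,
\end{equation}
so kinetic energy, heat and other neutral matter of positive energy are all allowed. A thin shell of $N_s$ constituents lying between masses $u<u'$ obeys Israel's condition, taken as in Ref.~\cite{gs} with $r$ increasing outwards on both sides:
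\[
\sqrt{A(R,u)+\dot R^2}-\sqrt{A(R,u')+\dot R^2}=\frac{N_s\,\mu(R)}{R}.
\]
Here $\dot R$ is the derivative with respect to proper time. Equivalently,
\begin{equation}
\label{israel}
N_s=\int_u^{u'}\frac{ds}{\mu(R)\sqrt{A(R,s)+\dot R^2}} .
\end{equation}

This suggests using the enclosed mass as a coordinate. We define the \textit{profile} $\hat r(u)=\inf\{r:\varpi(r)\ge u\}$ for $m<u<M$. It is nondecreasing, and its plateaus are the thin shells. By Eqs.~(\ref{con}), (\ref{pos}) and (\ref{israel}), the total number of constituents is
\begin{equation}
\label{N}
N=\int_m^M g(\hat r(u),u)\,du-\mathcal K,\qquad g(r,u)=\frac1{\mu(r)\sqrt{A(r,u)}},\qquad \mathcal K\ge0 .
\end{equation}
The continuous part contributes $\int(\rho-\mu n)\,dr/(\mu\sqrt F)$ to $\mathcal K$, and each moving shell contributes a positive amount. For a cloud of free particles $\mathcal K$ is the total kinetic energy. We measure the deviation from a resting configuration with profile $r_0(u)$ by
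\begin{equation}
\label{dist}
\mathcal D[r_0]=\mathcal K+\int_m^M\min\{(\hat r(u)-r_0(u))^2,1\}\,du .
\end{equation}
Below, $c$ and $C$ denote positive constants that may change from line to line.

\section{Dynamical Analysis}
\label{dyn}

Put $D_u(r)=r\sqrt{A(r,u)}=\sqrt{r^2-2ur+1}$, which decreases with $u$, and define
\begin{equation}
S(r;u,u')=\int_u^{u'}g(r,s)\,ds=\frac{D_u-D_{u'}}{\mu},\qquad \Theta(r;u,u')=\frac{r^2-1}{D_uD_{u'}} .
\end{equation}
From $\partial_r(D_u/\mu)=[(r^2-1)/D_u+kD_u]/(2r\mu)$ we obtain
\begin{equation}
\label{dS}
\partial_rS=\frac{S}{2r}\,[k(r)-\Theta(r;u,u')],\qquad \partial_rg=\frac{g}{2r}\,[k(r)-\Theta(r;u,u)] .
\end{equation}

\textit{For $0<u\le u'<1$ the function $k-\Theta$ has exactly one zero. The zero is simple, and the function is positive to its left and negative to its right.} To see this, set $r=e^\xi$ and $x=\cosh\xi$. Then
\[
\Theta=\frac{\sinh\xi}{\sqrt{(x-u)(x-u')}},\qquad
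\partial_\xi\Theta=\frac{(1+uu')x-\frac12(u+u')(x^2+1)}{[(x-u)(x-u')]^{3/2}} .
\]
We have $|\Theta|\le1$ exactly when $x\le x_1\equiv(1+uu')/(u+u')$, and $x_1>1$. In that range
\[
(1+uu')x\ge(u+u')x^2\ge\tfrac12(u+u')(x^2+1),
\]
and at least one of these inequalities is strict. So $\Theta$ rises from $-1$ to $1$ with positive slope on one interval, lies below $-1$ to its left, and lies above $1$ to its right. By Eq.~(\ref{eos}), $k$ is nonincreasing with values in $[-1,1]$, and the claim follows. Because $\Theta$ has the sign of $r-1$, both $r-1$ and $k(r)$ have at the zero the sign of $k(1)$.

For a single shell, Eq.~(\ref{israel}) takes the form $\dot R^2+V_{eff}=0$. Near a zero, $V_{eff}$ is a positive multiple of $N-S(R;m,M)$. For given $m$ and $M$ there is therefore exactly one static thin shell. From now on $R$ denotes its radius:
\begin{equation}
\label{R}
\Theta(R;m,M)=k(R),\qquad N=S(R;m,M).
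\end{equation}
It always has $V_{eff}''>0$, so the usual test declares all these shells stable. The sign of $\sigma+4p$ on the shell is that of $k(1)$.

\subsection{The Ground State}

Define a profile $r_*$ as follows.
\begin{itemize}
\item[(a)] If $k(1)\ge0$, let $r_*(u)=R$. This is the thin shell (\ref{R}).
\item[(b)] If $k(1)<0$, let $r_*(u)$ be the root of $\Theta(r;u,u)=k(r)$.
\end{itemize}
In case (b) we have $r_*<1$, where $\partial_u\Theta(r;u,u)<0$. Hence $r_*'(u)>0$, and the profile describes a thick layer. In both cases put $N_*(M)=\int_m^Mg(r_*(u),u)\,du$.

\medskip
\noindent\textbf{Result 1.} \textit{Every configuration satisfies}
\begin{equation}
\label{main}
N_*(M)-N\ \ge\ c\,\mathcal D[r_*],
\end{equation}
\textit{where $c>0$ depends only on $\mu$, $m$ and $M$, locally uniformly in $M$. In particular $N\le N_*(M)$, with equality only for the profile $r_*$ with $\mathcal K=0$.}
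\medskip

By Eq.~(\ref{N}), $N_*-N=\mathcal K+\mathcal J$, where
\begin{equation}
\label{J}
\mathcal J=\int_m^M[g(r_*(u),u)-g(\hat r(u),u)]\,du .
\end{equation}
We must bound $\mathcal J$ from below by a multiple of the integral in Eq.~(\ref{dist}).

In case (b), Eq.~(\ref{dS}) shows that $g(\cdot,u)$ increases up to a nondegenerate maximum at $r_*(u)$ and decreases afterwards. Since $u$ ranges over a compact interval, $g(r_*(u),u)-g(r,u)\ge c\min\{(r-r_*(u))^2,1\}$ for all $r$. This gives Eq.~(\ref{main}).

In case (a) a pointwise comparison is not available, and we use the monotonicity of $\hat r$. Write the integrand of Eq.~(\ref{J}) as $\int_{\hat r(u)}^R\partial_rg\,dr$ and exchange the integrations. Since $\hat r(u)\le r$ means $u\le\varpi(r)$,
\begin{equation}
\label{layer}
\mathcal J=\int_0^R\frac{S(r;m,\varpi)}{2r}\,[k-\Theta(r;m,\varpi)]\,dr+\int_R^\infty\frac{S(r;\varpi,M)}{2r}\,[\Theta(r;\varpi,M)-k]\,dr .
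\end{equation}
Let $\bar\Theta=\Theta(r;m,M)$. For $r<R$ we have $k(r)\ge k(R)\ge0$. Also $\Theta(r;m,\varpi)=\lambda\bar\Theta$, with $\lambda=D_M/D_\varpi\in[D_M/D_m,1]$. Therefore
\[
k-\Theta(r;m,\varpi)=(1-\lambda)k+\lambda(k-\bar\Theta)\ge\frac{D_M}{D_m}\,(k-\bar\Theta)>0 .
\]
For $r>R\ge1$ we have $\bar\Theta>0$ and $D_\varpi\le D_m$, so
\[
\Theta(r;\varpi,M)-k\ge\bar\Theta-k>0 .
\]
Both integrands in Eq.~(\ref{layer}) are thus nonnegative. Let $\varpi_*$ equal $m$ for $r<R$ and $M$ for $r>R$. Since the zero of $k-\bar\Theta$ is simple,
\[
\mathcal J\ge c\int_{R-1/2}^{R+1/2}|r-R|\,|\varpi-\varpi_*|\,dr=\frac c2\int_m^M\min\{(\hat r(u)-R)^2,\tfrac14\}\,du .
\]
This completes the proof of Eq.~(\ref{main}).

We have shown that $N_*(M)$ is the maximum of $\int_m^Mg\,du$ over nondecreasing profiles. As $g>0$, it increases strictly with $M$. So $r_*$ is also the unique configuration of least total mass at fixed $N$, and we call it the ground state.

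The range of $\omega$ cannot be enlarged. For constant $\omega>0$ the function $S(r;m,M)$ diverges as $r\to\infty$, and for constant $\omega<-1/2$ it diverges as $r\to0$. No bound on $N$ exists in those cases.

For the two examples of Ref.~\cite{gs} the result can be written in terms of the angle
\begin{equation}
\theta=\arcsin\frac M{|Q|}-\arcsin\frac m{|Q|}.
\end{equation}

\subsection{String Gas Shell}

Here $\mu=r$ and $k=-1$, so case (b) applies. The equation $\Theta(r;u,u)=-1$ gives $r_*(u)=u$, and $g(u,u)=(1-u^2)^{-1/2}$. The sharp inequality is
\begin{equation}
\label{string}
\kappa_0\le\theta .
\end{equation}
The ground state fills the region $m<r<M$ with energy density $1/4\pi r^2$, no radial pressure, and tangential pressure $-1/8\pi r^2$. Integrating Eq.~(\ref{con}) gives its metric in that region,
\begin{equation}
\label{thick}
ds^2=-\frac{Q^2-M^2}{r^2}\,dt^2+\frac{r^2\,dr^2}{Q^2-r^2}+r^2d\Omega^2 .
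\end{equation}
The product $\mu\sqrt{-g_{tt}}$ is constant, so every string is in equilibrium.

The thin shell instead has $x=x_1$ and $R<1$, that is, $R=(m+M)/(1+\cos\theta)$. Using $D_mD_M=1-R^2$ we find
\[
\kappa_0^2=\frac{(D_m-D_M)^2}{R^2}=4-\frac{2(m+M)}R=4\sin^2\frac\theta2 .
\]
For the same $m$ and $\kappa_0$ the two masses are therefore
\begin{equation}
M_{\rm thick}=|Q|\sin\Big(\arcsin\frac m{|Q|}+\kappa_0\Big)\ <\ M_{\rm thin}=|Q|\sin\Big(\arcsin\frac m{|Q|}+2\arcsin\frac{\kappa_0}2\Big).
\end{equation}

\subsection{Dust Shell}

Now $\mu=1$ and $k=1$, so case (a) applies, and $N$ is the total rest mass. Equation~(\ref{R}) gives $x=x_1$ with $R>1$, that is, $R=(1+\cos\theta)/(m+M)$. Using $D_mD_M=R^2-1$ we find
\[
N_*^2=(D_m-D_M)^2=4-2(m+M)R=4\sin^2\frac\theta2 .
\]
Restoring $Q$, every configuration obeys $N\le2|Q|\sin(\theta/2)$, and hence
\begin{equation}
\label{dust}
M\ \ge\ m\Big(1-\frac{N^2}{2Q^2}\Big)+N\sqrt{\Big(1-\frac{m^2}{Q^2}\Big)\Big(1-\frac{N^2}{4Q^2}\Big)} .
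\end{equation}
Equality holds only for the static dust shell of Refs.~\cite{gs,maz}.

Only Eq.~(\ref{pos}) was used. The bound therefore applies to collisionless gases and to perfect fluids with nonnegative pressure and internal energy. It also shows that the total mass can stay below $|Q|$ only if $N^2<2|Q|(|Q|-m)$.

\subsection{Dynamical Solutions}
\label{kin}

We now let the constituents move, interacting only through gravity. A constituent with radial momentum $w$ has local energy
\[
\varepsilon=\sqrt{\mu_L^2+w^2},\qquad \mu_L^2=\mu^2+L/r^2,
\]
where $L\ge0$ is conserved. Its Hamiltonian is $b\sqrt F\,\varepsilon$, with canonical momentum $w/\sqrt F$. With $v=w/\varepsilon$, the distribution function $f(t,r,w,L)\ge0$ satisfies
\begin{equation}
\label{vlasov}
f_t+bFv\,f_r+(\alpha w-\beta\varepsilon-bF\varepsilon_r)f_w=0,\qquad \alpha=\frac{bj}r,\qquad \beta=b\Big(\frac Pr+\frac{A_r}2\Big).
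\end{equation}
Here $A_r$ is the derivative at fixed $u$, evaluated at $u=\varpi$. The sources are
\begin{equation}
\label{mom}
(n,\rho,j,P,\Pi)=\int(1,\ \varepsilon,\ w,\ w^2/\varepsilon,\ -r\varepsilon_r)\,f\,dw\,d\eta(L),
\end{equation}
where $\Pi$ is $8\pi r^2$ times the tangential pressure and $\eta$ is any finite measure of compact support in $[0,\infty)$.

For $\mu=1$ and $d\eta\propto dL$ this is the spherical Einstein--Maxwell--Vlasov system for neutral particles, with $L$ the squared angular momentum. For $\eta$ concentrated at $L=0$ it describes freely crossing layers, each with the equation of state of the original shell.

Since $-r\varepsilon_r=(2\omega\mu^2+L/r^2)/\varepsilon$, the sources obey Eq.~(\ref{pos}) and
\begin{equation}
\label{ineq}
|j|,\ P,\ |\Pi|\le\rho,\qquad j^2\le\rho P,\qquad P\le2(\rho-\mu n),\qquad|\Pi-2\omega\rho|\le4(\rho-\mu n).
\end{equation}
We call $f$ \textit{regular} if it is $C^1$ in $(t,r,w)$, if it and these derivatives are also continuous in $L$, and if on bounded closed time intervals its support is compact in $0<r<\infty$, $w\in\mathbb R$.

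\medskip
\noindent\textbf{Result 2.} \textit{Regular initial data with $M<1$ have a unique regular solution, which conserves $M$ and $N$. It exists for all $t\ge0$ if $\omega\not\equiv-1/2$, and also if $L$ is bounded away from zero. In the remaining case it exists as long as the matter stays away from $r=0$.}
\medskip

The exception is natural. For a bare string $\mu\sqrt A$ stays finite at the center, so a sufficiently energetic test loop reaches it. We give the proof in four steps.

\textit{Moment identities.} For later use, let $f$ solve Eq.~(\ref{vlasov}) with $\beta$ replaced by $\beta+Y$, where $Y(t,r)$ is continuous and $\varpi,b$ are defined by Eq.~(\ref{con}). Multiplying by $\varepsilon$ and by $w$ and integrating gives
\begin{align*}
\rho_t+bFj_r-\alpha(\rho+P)+2(\beta+Y)j&=0,\\
j_t+bF(P_r-\Pi/r)-2\alpha j+(\beta+Y)(\rho+P)&=0 .
\end{align*}
Put $X=\varpi_t+bFj$. With $(bF)_r=b[A_r+(P-\rho)/r]$ and $F_t=-2\varpi_t/r$, these equations become
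\begin{equation}
\label{XY}
X_r=-2jY,\qquad
\partial_t\Big(\frac j{rF}\Big)+\partial_r\Big(\frac{bP}r\Big)=\Sigma-\frac{\rho+P}{rF}\,Y+\frac{2j}{(rF)^2}\,X,
\end{equation}
where
\begin{equation}
\label{Sigma}
\Sigma=\frac b{r^2}\Big[\Pi-P+\frac{1-\Theta}2\,(\rho+P)\Big].
\end{equation}
In this subsection $\Theta$ stands for $\Theta(r;\varpi,\varpi)=1+rA_r/A$, which is uniformly bounded. All terms quadratic in the sources have cancelled from $\Sigma$, so that $|\Sigma|\le C\rho/r^2$.

For a true solution $Y=0$. Since $X$ vanishes near the center, $X=0$ everywhere. This is Eq.~(\ref{flux}), and it shows that $M$ is constant. We also get
\begin{equation}
\label{bal}
\partial_t\Big(\frac j{rF}\Big)+\partial_r\Big(\frac{bP}r\Big)=\Sigma .
\end{equation}
The two moment equations express energy-momentum conservation, so the angular Einstein equation follows from the Bianchi identity. Finally $\alpha=\partial_t\ln\sqrt F$ and $\beta=\sqrt F\,\partial_r(b\sqrt F)$. The integral of Eq.~(\ref{vlasov}) is then
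\[
\partial_t\big(n/\sqrt F\big)+\partial_r\Big(b\sqrt F\int vf\,dw\,d\eta\Big)=0,
\]
so $N$ is constant.

\textit{A shifted rapidity.} Write $w=\mu_L\sinh\chi$. Along a characteristic of Eq.~(\ref{vlasov}),
\begin{equation}
\label{chi}
\frac{d\chi}{dt}=\frac br\,(jv-P)+\Gamma,\qquad \Gamma=\frac{bF}r\Big[\frac{1-\Theta}2-\frac{r\mu_L'}{\mu_L}\Big].
\end{equation}
The first term contains pointwise densities, which are not bounded uniformly near a thin shell. We remove it by setting
\[
\psi(t,r)=\int_0^r\frac{j\,dr'}{r'F},\qquad z=\chi-\psi .
\]
By Eq.~(\ref{apriori}), $|\psi|\le\psi_0$. By Eq.~(\ref{bal}), $\psi_t=\int_0^r\Sigma\,dr'-bP/r$. Hence
\begin{equation}
\label{red}
\frac{dr}{dt}=bF\tanh(z+\psi),\qquad \frac{dz}{dt}=\Gamma-\int_0^r\Sigma\,dr' .
\end{equation}
The matter now enters only through radial integrals.

\textit{Local existence.} We seek $h(t,r,z,L)$, constant along the flow (\ref{red}), whose initial value $h_0$ is the given $f$ written in the new variable. Fix a compact neighborhood of the support of $h_0$. Consider continuous $h\ge0$ supported in it, with $\|h-h_0\|_\infty$ small.

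Substitute $w=\mu_L\sinh(z+\psi)$ in Eq.~(\ref{mom}). The relations $\varpi_r=\rho$ and $\psi_r=j/rF$ become ordinary differential equations in $r$, smooth in $(\varpi,\psi)$, with data $(m,0)$ at small $r$. For $h=h_0$ they have a solution with $\varpi\le M$. By Gronwall's inequality, for nearby $h$ they have a solution with $\varpi\le(1+M)/2$, which depends on $h$ in a Lipschitz manner in the supremum norm. Then $b$ and $\int_0^r\Sigma\,dr'$ follow by quadrature.

These four functions have bounded continuous $r$ derivatives. So on compact sets the vector field (\ref{red}) is bounded in $C^1$, and it is Lipschitz in $h$ in the supremum norm. Since $h_0$ is $C^1$, transporting $h_0$ along this field is a contraction for a short time. The fixed point is $C^1$ in $(t,r,z)$, so $\varpi$ and $\psi$ have continuous derivatives $\partial_t$ and $\partial_t\partial_r$.

Return now to the variable $w$. The resulting $f$ solves Eq.~(\ref{vlasov}) with $\beta+Y$ in place of $\beta$, where $Y=\int_0^r\Sigma\,dr'-\psi_t-bP/r$. Equation~(\ref{XY}) gives
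\[
X_r=-2jY,\qquad Y_r=\frac{\rho+P}{rF}\,Y-\frac{2j}{(rF)^2}\,X .
\]
This system is linear and homogeneous, and $X=Y=0$ at small $r$. So $X=Y=0$, and $f$ is a true solution. Every regular solution satisfies Eq.~(\ref{red}), which proves uniqueness.

The supremum of $h$ is constant in time. While the support stays in a compact set, the vector field stays bounded in $C^1$ and the derivatives of $h$ grow at most exponentially. The construction can then be repeated with a uniform time step. It remains to bound the support.

\textit{Bounds on the support.} Constants in this step may depend on the initial data. Let $\tilde z=z+\psi(t,\infty)$. Then $|\tilde z-\chi|\le\psi_0$, and
\begin{equation}
\frac{d\tilde z}{dt}=\Gamma+\int_r^\infty\Sigma\,dr',\qquad\Big|\int_r^\infty\Sigma\,dr'\Big|\le\frac{C(M-m)}{r^2}.
\end{equation}
It follows that $|d\tilde z/dt|\le C(1+r^{-3})$. Also $|dr/dt|\le F$, so $r\le C(1+t)$. A positive lower bound on $r$ therefore suffices to continue the solution.

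As $r\to0$ we have $\Theta\to-1$ uniformly, and $bF/r$ is comparable to $r^{-3}$. Under either hypothesis of Result 2, $r\mu_L'/\mu_L\le1-c$ for small $r$. If $\omega\not\equiv-1/2$, this follows from $r\mu_L'/\mu_L\le-2\omega$ and Eq.~(\ref{eos}). If $L$ is bounded away from zero, then $\mu_L'<0$ for small $r$.

The repulsion, of order $r^{-3}$, thus dominates the self-gravity, of order $r^{-2}$. There is a radius $r_1$, which we take below the initial support, such that
\begin{equation}
\label{rep}
\frac{d\tilde z}{dt}\ge\frac c{r^3}\ge c'\,\Big|\frac{d\ln r}{dt}\Big|\qquad\mbox{for } r\le r_1,
\end{equation}
with $c'>0$. In particular $d\tilde z/dt\ge-C$ everywhere, and $\tilde z\ge-C(1+t)$.

Suppose a characteristic lies in $r<r_1$ at time $t$, having last entered at time $t_0$. Let $t_1$ be a time in $[t_0,t]$ at which $r$ is least. There $dr/dt\le0$, so $\chi\le0$ and $\tilde z\le\psi_0$. Integrating Eq.~(\ref{rep}) from $t_0$ to $t_1$ gives
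\[
c'\ln\frac{r_1}{r(t_1)}\le\psi_0+C(1+t).
\]
Hence $r\ge e^{-C(1+t)}$ on the support, and Result 2 is proved.

For matter at rest, with $j=P=0$ and $\Pi=2\omega\rho$, Eq.~(\ref{bal}) reduces to $\rho\,(k-\Theta)=0$. This confirms that every thick ground state is a static solution of the field equations.

\subsection{Stability and Instability}

Regular data of mass $M$ with arbitrarily small $\mathcal D[r_*]$, or arbitrarily small $\mathcal D[R]$, are obtained by smoothing the density and concentrating $f$ near $w=L=0$. Their fate is the following.

\medskip
\noindent\textbf{Result 3.} \textit{(i) Throughout its existence, every regular solution obeys}
\begin{equation}
\label{stab}
\mathcal D[r_*](t)\le C\,[N_*(M)-N]\le C'\Big(\mathcal D[r_*](0)+\sqrt{\mathcal D[r_*](0)}\Big),
\end{equation}
\textit{with constants depending only on $\mu$, $m$ and $M$. In particular, a thin shell with $\sigma+4p\ge0$ is nonlinearly stable for all time.}

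\textit{(ii) If the thin shell has $\sigma+4p<0$, there are $\delta,T>0$ with the following property. Every regular solution of mass $M$ that starts in $|r-R|\le R/4$ exists on $[0,T]$, and has $\mathcal D[R]\ge\delta$ at some time in that interval.}
\medskip

The first inequality in Eq.~(\ref{stab}) is Result 1 combined with the conservation of $M$ and $N$. For the second, Eq.~(\ref{eos}) gives $\mu(r)\ge\mu(1)\min\{r,1\}$, so $g$ is bounded. As $g$ is also smooth, $\mathcal J\le C\int\min\{|\hat r-r_*|,1\}\,du\le C\sqrt{\mathcal D[r_*]}$. If $\sigma+4p\ge0$, then $r_*=R$ and $\omega\not\equiv-1/2$, so Result 2 makes the solution global.

Perturbations that change $M$ are covered too, because $r_*$ depends continuously on $M$ and the constants are locally uniform. In physical terms, the mass found farther than $d\le1$ from the shell never exceeds $C(N_*-N)/d^2$.

For (ii), use $|dr/dt|\le F$ to choose $T$, independent of the data, so that the matter stays in $R/2\le r\le2R$ up to time $T$. By Result 2 the solution exists that long. Here $R<1$, so
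\[
\Theta(R;M,M)<\Theta(R;m,M)=k(R).
\]
We can therefore choose a smooth nondecreasing $\varphi\ge0$ on $[m,M]$, not identically zero, supported where $k(R)>\Theta(R;u,u)$. Define a weighted momentum of the outer layers,
\[
I(t)=\int\varphi(\varpi)\,\frac{j\,dr}{rF}.
\]
Equations~(\ref{con}), (\ref{flux}) and (\ref{bal}) give
\begin{equation}
\frac{dI}{dt}=\int\varphi(\varpi)\,\Sigma\,dr+\int\varphi'(\varpi)\,\frac br\,(\rho P-j^2)\,dr\ \ge\ \int\varphi(\varpi)\,\Sigma\,dr .
\end{equation}
The quadratic term has a favorable sign, as in Bony's interaction functional of one dimensional kinetic theory \cite{bony}. By Eqs.~(\ref{ineq}) and (\ref{Sigma}),
\[
\Sigma\ge\frac{b\rho}{2r^2}\,[k(r)-\Theta(r;\varpi,\varpi)]-C(\rho-\mu n).
\]
Replacing $r$ by $R$ in the factor $(k-\Theta)/2r^2$ changes the integral by at most $C\int|\hat r-R|\,du\le C\sqrt{\mathcal D[R]}$. Since $b\ge e^{-2\psi_0}$, we obtain
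\[
\frac{dI}{dt}\ge c-C\Big(\mathcal D[R]+\sqrt{\mathcal D[R]}\Big).
\]
On the other hand, Eq.~(\ref{ineq}) gives $|I|\le C\int\sqrt{\rho P}\,dr\le C\sqrt{\mathcal D[R]}$. None of these constants depends on the data. If $\mathcal D[R]<\delta\le1$ on all of $[0,T]$, then $cT\le C(1+T)\sqrt\delta$. This is false for small $\delta$, which proves (ii).

\section{Conclusions}
\label{conc}

The gravitational field of a point charge stabilizes neutral matter in a much stronger sense than the effective potential shows. For every equation of state (\ref{eos}) there is a unique spherical ground state, and the conserved quantity $N_*(M)-N$ controls the distance from it.

The effective potential does not, however, identify that state. The dust shell of Ref.~\cite{gs} saturates the bound (\ref{dust}) and is stable for all time in the Einstein--Maxwell--Vlasov system. The string gas shell is unstable, and the stable object is the thick layer (\ref{thick}). For bare strings this last statement holds as long as no loop reaches the center.

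Two limits of these results should be kept in mind. The instability assumes that gravity is the only force between layers, so a wall that binds the strings could prevent it. Also, all our perturbations are spherical. Nonspherical instabilities have been found for uncharged fluid shells \cite{ybp,psp} and for the overcharged Reissner--Nordstr\"om singularity itself \cite{dgp}, and we claim no stability against such modes. Replacing the point charge by a regular core would be a natural first step in studying them.

\end{document}
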